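\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GNFO}{\mathrm{GNFO}}
\newcommand{\CGNFO}{\mathrm{CGNFO}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\nf}{\sigma_{\mathrm{nf}}}
\newcommand{\pr}[1]{\mathsf{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\subparagraph}[1]{\medskip\noindent{\bf #1}}

\title{Minimal Models for Guarded Negation\\ and the Guarded Fragment}
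\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiuk showed that minimal models of guarded sentences of length $n$ have size $2^{2^{\Theta(n\log n)}}$ in the worst case. We extend this to Guarded Negation and Clique-Guarded Negation, for which the previous upper bound was $2^{2^{n^{O(1)}}}$. More precisely, for every width $w\ge2$ and every number $c$ of constants, the worst-case size is $2^{(w+c)^{\Theta(n)}}$. We also sharpen Fiuk's bounds for the Guarded Fragment in terms of the set $T_k$ of atomic $k$-types, where $k$ is the maximal arity. For normal-form sentences the worst-case size is $(1+o(1))\,|T_k|/|T_{k-1}|$ as $k\to\infty$. For arbitrary sentences we lower the exponent of $|T_k|$ from $1-1/e$ to $1/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

We work in First-Order Logic with equality and constants, but no other function symbols. In the Guarded Fragment ($\GF$)~\cite{ABN98}, each quantifier comes with an atom, its \emph{guard}, that contains all free variables of the quantified formula. Guarded Negation ($\GNFO$)~\cite{BtCS15} leaves existential quantification free and asks for guards at negations instead. For example, the conflict-of-interest rule
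\[
\forall r,p\,\big(\pr{reviews}(r,p)\to\neg\exists a,q\,(\pr{wrote}(a,p)\wedge\pr{wrote}(a,q)\wedge\pr{wrote}(r,q))\big)
\]
belongs to $\GNFO$ but not to $\GF$. Clique-Guarded Negation ($\CGNFO$) also accepts a conjunction of atoms as a guard, provided that it links the relevant variables pairwise. It subsumes the sentences of $\GF$, of the Clique-Guarded Fragment and of $\GNFO$, as well as negated conjunctive queries.

\subparagraph{Motivations.}
All these logics have the finite model property, so one can ask how large their smallest models are. For $\GF$, Fiuk~\cite[Theorem~1.1]{Fiuk26} proved that the answer is $2^{2^{\Theta(n\log n)}}$ for sentences of length $n$. His construction is probabilistic. As he observes, it does not reach logics that can forbid a triangle.

For guarded negation, the best upper bound we know of is $2^{2^{n^{O(1)}}}$~\cite{BtCS15}. It rests on the Rosati covers of B\'ar\'any, Gottlob, and Otto~\cite{BGO14}. To control queries of size $N$, these covers raise the size of a structure of width $w$ to the power $w^{O(N^2)}$. This leaves open whether the added expressive power forces larger models than $\GF$ does.

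\subparagraph{Main Contribution.}
We show that it does not, up to the constant in the second exponent. We also determine the dependence on the width and on the number of constants over their whole range. For $\GNFO$ the \emph{width} is the maximal arity of a relation symbol. For $\CGNFO$ it also bounds the number of free variables under a negation.

\begin{thm}\label{thm:main}
There are constants $0<C_{\rm lb}<C_{\rm ub}$ and $n_0$ such that the following holds whenever $n\ge n_0$, $2\le w\le n$, and $0\le c\le n$. Consider sentences of length at most $n$ and width at most $w$, with at most $c$ constants.
\begin{enumerate}
\item Every such satisfiable $\CGNFO$-sentence has a model of size at most $2^{(w+c)^{C_{\rm ub}\cdot n}}$.
\item Some such satisfiable $\GNFO$-sentence has only models of size at least $2^{(w+c)^{C_{\rm lb}\cdot n}}$.
\end{enumerate}
In particular, every satisfiable $\CGNFO$-sentence $\phi$ has a model of size $2^{2^{O(|\phi|\log|\phi|)}}$.
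\end{thm}

Thus, with bounded width and boundedly many constants, the worst case is $2^{2^{\Theta(n)}}$. The proof is self-contained and also yields small countermodels to queries.

\begin{cor}\label{cor:query}
Let $\phi$ be a $\GF$-sentence, and let $Q$ be a union of Boolean conjunctive queries, each with at most $v$ variables. Suppose that together they use $c$ constants and arities at most $w$, where $w\ge2$. If $\phi\not\models Q$, then $\phi\wedge\neg Q$ has a model of size at most $2^{(|\phi|+|Q|)\cdot(w+c)^{O(w+v)}}$.
\end{cor}

Over a fixed signature this is at most $2^{|\phi|\cdot2^{O(|Q|)}}$, compared with $2^{|\phi|\cdot|Q|^{O(|Q|^2)}}$ in~\cite[Theorem~1.2]{BGO14}.

\subparagraph{Precise Bounds for the Guarded Fragment.}
Let $\sigma$ have maximal arity $k$, let $T_j$ be the set of its atomic $j$-types, and put $D_\sigma=|T_k|/|T_{k-1}|$. For satisfiable normal-form $\GF$-sentences over $\sigma$, Fiuk obtains models of size $O(D_\sigma\log^2|T_k|)$ by random sampling, and of size $O(|T_k|^{2^k})$ by an explicit construction~\cite[Sections~4.3 and~7]{Fiuk26}. We give an explicit construction that is asymptotically exact, including the leading constant.

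\begin{thm}\label{thm:exact}
Let $\sigma$ have maximal arity $k\ge2$. Let $\mu(\sigma)$ be the least number such that every satisfiable normal-form $\GF$-sentence over $\sigma$ has a model of size at most $\mu(\sigma)$. Then, for a universal constant $C$,
\[
\big(1-2^{-k!}\big)\,D_\sigma\;\le\;\mu(\sigma)\;\le\;\big(1+C\,k^3\,2^{-2^{k-2}}\big)\,D_\sigma .
\]
In particular, $\mu(\sigma)=\Theta(D_\sigma)$ uniformly in $\sigma$.
\end{thm}

For an arbitrary sentence, Fiuk counts types over the \emph{expanded normal-form signature} $\nf$. This signature has an additional relation symbol for each subformula that starts with a maximal quantifier block and has free variables, with one argument per free variable. His bound is $O(|T_k|^{1-1/e+\varepsilon})$ for large $k$~\cite[Theorem~1.2]{Fiuk26}.

If $\sigma$ is a single $k$-ary symbol, then $D_\sigma=|T_k|^{1-(1-1/k)^k}$. So, by Theorem~\ref{thm:exact}, the exponent $1-1/e$ is optimal for normal-form sentences measured in their own signature. For the expanded signature it is not.

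\begin{thm}\label{thm:half}
Let $\phi$ be a satisfiable $\GF$-sentence whose expanded normal-form signature $\nf$ has maximal arity $k\ge2$, and let $T_k$ be the set of $k$-types over $\nf$. Then, for a universal constant $C$, the sentence $\phi$ has a model of size at most
\[
C\cdot|T_k|^{1/2}\cdot(\log|T_k|)^5 .
\]
\end{thm}

We do not claim that $1/2$ is optimal. Remark~\ref{rem:quarter} shows that it cannot be replaced by anything below $1/4$.

\subparagraph{Related Work.}
The finite model property of $\GF$ is due to Gr\"adel~\cite{Gra99}. For the Clique-Guarded Fragment without queries, \cite{BGO14} already gives models exponential in the length and doubly exponential in the width. The new content of Theorem~\ref{thm:main} therefore concerns guarded negation. The Triguarded Fragment~\cite{KRS26,Fiuk26} and nested equivalences~\cite{Fiuk26b} extend $\GF$ in other directions, which we do not cover.

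Identifying elements by their ancestry up to a bounded depth, with colours that exclude short cycles, is the idea behind Rosati's finite chase~\cite{Ros06} and the covers of~\cite{BGO14}. Related quotients appear in~\cite{GM13} and in the theory of restricted homomorphism dualities~\cite{NO08}. Our contribution is Lemma~\ref{lem:glue}, which shows that linear depth suffices once the labels record subqueries. It also avoids translating queries into guarded formulas.

Our lower bound compares leaves of trees by a query, as Lutz does~\cite{Lutz07}. The additive hashing in Section~\ref{sec:exact} develops the derandomisation in~\cite{Fiuk26}. Section~\ref{sec:half} borrows a device from the homomorphism theory of oriented and edge-coloured graphs~\cite{RS94,AM98}.

\subparagraph{Technical Overview.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:background} describes $\CGNFO$ and its tree-like unravellings. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:model} and~\ref{sec:tight}. Section~\ref{sec:gf} proves Theorems~\ref{thm:exact} and~\ref{thm:half}, and Section~\ref{sec:conclusions} lists open questions.

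\section{Preliminaries and Notation}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and take logarithms to base $2$. As in~\cite{Fiuk26}, the length $|\phi|$ counts each occurrence of a symbol once. The set of free variables of $\phi$ is $\fv(\phi)$. An element of a structure is \emph{named} if it interprets a constant. A \emph{fact} is a true instance of a relational atom.

\subparagraph{Types.}
Let $\sigma$ have $c$ constants and maximal arity $k\ge2$. A \emph{$j$-type} is a truth assignment to the relational atoms over $x_1,\dots,x_j$ and the constants. Every list of $j$ distinct unnamed elements of a structure realises one $j$-type. The \emph{boundary} of a $j$-type is its restriction to the atoms in which all of $x_1,\dots,x_j$ occur.

Let $T_j$ be the set of $j$-types and $V_j$ the set of their boundaries. Counting all atoms, and then only those that contain $x_k$, gives
\begin{equation}\label{eq:types}
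\log|T_j|=\sum_{R\in\sigma}(j+c)^{\mathrm{ar}(R)},\qquad
D_\sigma=\prod_{j=1}^{k}|V_j|^{\binom{k-1}{j-1}} .
\end{equation}
Both $|T_j|$ and $D_\sigma$ are nondecreasing in $c$. There are at least $j!\,j^{k-j}$ surjections from $[k]$ to $[j]$, so
\begin{equation}\label{eq:V}
|V_j|\ge2^{2^{k-1}}\quad(2\le j\le k),\qquad |V_k|\ge2^{k!}.
\end{equation}

\section{Technical Background on Guarded Negation}\label{sec:background}

\subparagraph{Syntax.}
We let one guard serve a whole Boolean combination.

\begin{defi}\label{def:syntax}
The formulas of $\CGNFO$ are generated as follows.
\begin{enumerate}
\item[(i)] Atoms, including equalities, are formulas.
\item[(ii)] Formulas are closed under $\wedge$, $\vee$, and $\exists$.
\item[(iii)] Let $\beta$ be a Boolean combination of formulas, called its \emph{constituents}. Let the \emph{guard} $\gamma$ be built from atoms by $\wedge$ and $\exists$. If any two distinct free variables of $\beta$ occur free together in an atom of $\gamma$, then $\gamma\wedge\beta$ is a formula. If $|\fv(\beta)|\le1$, the guard may be omitted.
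\end{enumerate}
A formula has \emph{width at most $w$} if all its arities are at most $w$ and $|\fv(\beta)|\le w$ in every use of~(iii). In $\GNFO$, each guard is a single atom containing $\fv(\beta)$.
\end{defi}

The usual syntax is the special case $\beta=\neg\psi$. Our upper bound covers the more succinct syntax, while our lower bound uses only the usual one. We read $\forall\bar x\,(\gamma\to\psi)$ as $\neg\exists\bar x\,(\gamma\wedge\neg\psi)$. With this convention every $\GF$-sentence is a $\GNFO$-sentence, at a linear cost in length.

\subparagraph{Clauses.}
Fix a $\CGNFO$-sentence $\phi$ of width at most $w$, where $w\ge2$, with at most $c$ constants. Rename its bound variables apart and fix a derivation. Call $\phi$ and all constituents \emph{principal}. Each principal formula has at most $w$ free variables.

A principal formula $\psi$ is built by $\wedge$, $\vee$, and $\exists$ from atoms and from formulas $\beta$ as in~(iii). Erase these quantifiers and distribute $\wedge$ over $\vee$, leaving each $\beta$ intact. The resulting conjunctions are the \emph{clauses} of $\psi$. They have two properties.
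\begin{itemize}
\item An assignment to $\fv(\psi)$ satisfies $\psi$ iff it extends to one that satisfies some clause of $\psi$.
\item A clause that contains $\beta$ contains all atoms of the guard of $\beta$.
\end{itemize}
Let $p$ be the total number of conjuncts in all clauses of all principal formulas. Let $v\ge w$ be such that $|\fv(q)\cup\fv(\psi)|\le v$ for every clause $q$ of every principal $\psi$. If $|\phi|\le n$ and $w\le n$, then $p\le n^22^n$ and we may take $v=n$.

\subparagraph{Unravelling.}
A \emph{block system} is a sequence of pairwise disjoint finite lists of distinct elements, called \emph{blocks}. Blocks may be empty. Each block $t$ has a list $P(t)$ of distinct \emph{parents}, and its \emph{bag} $\hat t$ is $P(t)$ followed by $t$. We require that $P(t)$ is empty or is contained in the bag of an earlier block. We write $t\to s$ if $s$ contains a parent of $t$.

\begin{lem}\label{lem:bag}
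Every nonempty subset $X$ of a bag is contained in the bag of a block that meets $X$.
\end{lem}
\begin{proof}
Take the earliest block $t$ with $X\subseteq\hat t$. If $t$ missed $X$, then $X\subseteq P(t)$ would lie in an earlier bag.
\end{proof}

Fix a model $\fA\models\phi$ and let $\cC$ be its set of named elements. If $A=\cC$, then $\fA$ has at most $c$ elements and satisfies all our upper bounds. So assume $A\ne\cC$.

We construct a block system on a set $U$ disjoint from $\cC$, together with a map $\pi\colon U\cup\cC\to A$ that is the identity on $\cC$. An assignment is \emph{local} if its values lie in $\hat t\cup\cC$ for some block $t$ and it takes at most $w$ distinct values in $U$. For an assignment $f$ into $U\cup\cC$, we write $f\models\theta$ when $\pi\circ f$ satisfies $\theta$ in $\fA$.

\begin{lem}\label{lem:unravel}
The block system and $\pi$ can be chosen so that $U\neq\emptyset$ and the following hold.
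\begin{enumerate}
\item For every block $t$ we have $|P(t)|\le w$ and $|\hat t|\le v$, and $\pi$ is injective on $\hat t\cup\cC$.
\item Let $\psi$ be principal, and let $f$ be a local assignment to $\fv(\psi)$ with $f\models\psi$. Then there are a clause $q$ of $\psi$, a block $t$ whose parents are exactly the values of $f$ in $U$, and an extension $F$ of $f$ into $\hat t\cup\cC$, such that $F\models q$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with a block consisting of one element, which $\pi$ maps into $A\setminus\cC$. Then proceed in rounds. For each of the finitely many pairs $(\psi,f)$ as in~(2) over the current bags, extend $\pi\circ f$ to an assignment satisfying a clause of $\psi$ in $\fA$. Add a block whose parents are the values of $f$ in $U$. It has one fresh element for each unnamed value of the extension that is not a value of $\pi\circ f$, and $\pi$ maps the fresh element to that value.
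\end{proof}

\section{Finite Model Construction}\label{sec:model}

We keep the notation of Section~\ref{sec:background} and prove the following.

\begin{prop}\label{prop:upper}
The sentence $\phi$ has a model of size at most $2^{p\cdot(w+c)^{O(v)}}$.
\end{prop}

Taking $p\le n^22^n$ and $v=n$ gives Theorem~\ref{thm:main}(1). For Corollary~\ref{cor:query}, take as principal formulas $\phi\wedge\neg Q$, the query $Q$, and the atoms and quantified subformulas of $\phi$. The clauses of $Q$ are its disjuncts. Every other principal formula has one clause, with at most two conjuncts and at most $w$ variables. Hence $p=O(|\phi|+|Q|)$, and the corollary follows.

\subsection{Informal Overview}

We identify two elements of $U$ when their ancestries carry the same labels to depth $v+1$. The danger is that a clause then acquires a new match. Each conjunct of such a match can be lifted to $U$, but different lifts of one variable are only equivalent, not equal.

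We repair this by moving all conjuncts that touch a youngest block to a single copy of that block, and then quantifying away its variables. Each step costs one level of equivalence and removes at least one variable. After at most $v$ steps we obtain a genuine match in $\fA$.

\subsection{Labels and Equivalences}

For a clause $q$ of a principal formula $\psi$, let $\Gamma$ consist of $\neg\psi$ and the conjuncts of $q$. For a nonempty set $Y\subseteq\fv(\Gamma)$, put
\[
\Gamma_Y=\{\theta\in\Gamma\mid\fv(\theta)\cap Y\ne\emptyset\}.
\]
Let $\Phi$ contain, for all such $\Gamma$ and $Y$, the members of $\Gamma$ and the formulas $\exists Y\bigwedge\Gamma_Y$. Then $|\Phi|\le p\,2^{v+1}$, and each member of $\Phi$ has at most $v$ free variables.

From any block, at most $w+\dots+w^v<w^{v+1}$ blocks are reachable by between $1$ and $v$ arcs, and all of them are earlier. So we can greedily colour the blocks with $w^{v+1}$ colours, giving each block a colour different from those of all blocks so reachable.

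The \emph{label} of a block $t$ consists of its colour, the numbers $|P(t)|$ and $|t|$, and a table. The table lists all pairs $(\theta,f)$ such that $\theta\in\Phi$ and $f\colon\fv(\theta)\to\hat t\cup\cC$ is a local assignment with $f\models\theta$. In the table, the elements of $\hat t$ are replaced by their positions.

We define equivalences $\sim_i$ on blocks and on elements simultaneously.
\begin{itemize}
\item $s\sim_0t$ if the blocks have the same label.
\item $s\sim_{i+1}t$ if they have the same label and their corresponding parents are $\sim_i$-equivalent.
\item Two elements of $U$ are $\sim_i$-equivalent if they occupy the same position in $\sim_i$-equivalent blocks. An element of $\cC$ is equivalent only to itself.
\end{itemize}
By induction, $\sim_{i+1}$ refines $\sim_i$.

\begin{clm}\label{clm:distinct}
Distinct elements of a bag are not $\sim_0$-equivalent.
\end{clm}
\begin{proof}
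By Lemma~\ref{lem:bag}, they either lie at different positions of one block, or lie in two blocks joined by an arc. In the second case the colours differ.
\end{proof}

For $\sim_i$-classes $Z,Z'$ of blocks, write $Z\to Z'$ if $s\to s'$ for some $s\in Z$ and $s'\in Z'$. A \emph{source} of a set of classes is a member that receives no arc from any member of the set, including itself.

\begin{clm}\label{clm:source}
Let $1\le i\le v$. Every nonempty set of at most $i$ classes of $\sim_i$ has a source.
\end{clm}
\begin{proof}
Otherwise there is a cycle $Z_0\to\dots\to Z_j=Z_0$ with $1\le j\le i$. Pick $t_0\in Z_0$. Suppose that $a<j$ and that $t_a$ is $\sim_{i-a}$-equivalent to the members of $Z_a$. Some member of $Z_a$ has a parent in a block of $Z_{a+1}$. The corresponding parent of $t_a$ lies in a block $t_{a+1}$ that is $\sim_{i-a-1}$-equivalent to the members of $Z_{a+1}$. We obtain a path $t_0\to\dots\to t_j$ with $t_j\sim_0t_0$, contrary to the colouring.
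\end{proof}

\subsection{Gluing Local Assignments}

A family of assignments is \emph{$i$-coherent} if any two values that its members give to the same variable are $\sim_i$-equivalent.

\begin{lem}\label{lem:glue}
Let $q$ be a clause of a principal formula $\psi$, and let $f$ be a local assignment to $\fv(\psi)$. For each conjunct $\theta$ of $q$, let $f_\theta$ be a local assignment to $\fv(\theta)$ with $f_\theta\models\theta$. If these assignments, together with $f$, are $v$-coherent, then $f\models\psi$.
\end{lem}
\begin{proof}
Suppose that $f\models\neg\psi$. We show that the set $\Gamma$, consisting of $\neg\psi$ and the conjuncts of $q$, is satisfiable in $\fA$. This is impossible, since $q$ implies $\psi$.

We maintain a partition of $\Gamma$. Each part is either a singleton $\{\theta\}$, with associated formula $\theta$, or a set $\Gamma_Y$, with associated formula $\exists Y\bigwedge\Gamma_Y$. In the second case the variables of $Y$ occur free in no other part. So it suffices to satisfy all the associated formulas by one assignment in $\fA$.

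An \emph{$i$-system} is such a partition, with a local satisfying assignment to the free variables of each associated formula, such that
\begin{itemize}
\item the assignments are $i$-coherent, and
\item at most $i$ variables receive values in $U$.
\end{itemize}
The partition into singletons gives a $v$-system. If no variable receives a value in $U$, then the assignments agree, and their union is the required assignment. It therefore suffices to turn an $i$-system in which some value lies in $U$ into an $(i-1)$-system.

The blocks containing the values in $U$ fall into at most $i$ classes of $\sim_i$. By Claim~\ref{clm:source}, these classes have a source $Z$. Fix $t\in Z$. Let $X$ be the nonempty set of variables whose values lie in blocks of $Z$; this is well defined by coherence. Call a part \emph{affected} if its formula has a free variable in $X$.

Consider an affected part, with assignment $g$. By Lemma~\ref{lem:bag}, the values of $g$ in $U$ lie in the bag of a block $s$ that contains one of them. We have $s\in Z$, since otherwise a value in a block of $Z$ would be a parent of $s$, and $Z$ would not be a source.

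Let $g'$ be $g$ followed by the map $\hat s\cup\cC\to\hat t\cup\cC$ that preserves positions and fixes $\cC$. Since $s\sim_it$, we have the following.
\begin{enumerate}
\item[(a)] The assignment $g'$ satisfies the formula of the part, because $s$ and $t$ have the same table.
\item[(b)] We have $g'(x)\sim_{i-1}g(x)$ for every $x$.
\item[(c)] If $x\notin X$, then $g(x)\notin s$, and so $g'(x)\in P(t)\cup\cC$.
\end{enumerate}
By~(b) and coherence, two transported assignments give $\sim_0$-equivalent values to any common variable. These values lie in $\hat t\cup\cC$, so they are equal by Claim~\ref{clm:distinct}. Hence the transported assignments have a union $G$, which satisfies the formulas of all affected parts.

Let $Y'$ be the union of $X$ and the sets $Y$ of the affected parts. The union of the affected parts is exactly $\Gamma_{Y'}$, and we merge them into this one part. Its formula $\exists Y'\bigwedge\Gamma_{Y'}$ is satisfied by the restriction of $G$ to the variables outside $X$. That restriction is local, by~(c) and $|P(t)|\le w$. The new family is $(i-1)$-coherent by~(b), and the variables of $X$ are no longer free. So we have an $(i-1)$-system.
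\end{proof}

\subsection{The Model}

Let $B_0=U/{\sim_{v+1}}$ and $B=B_0\cup\cC$. For $u\in U$ and $b\in B_0$, write $u\sim_vb$ if $u$ is $\sim_v$-equivalent to the members of $b$.

Write $b\to b'$ if the block of some member of $b$ has a parent $u'$ with $u'\sim_vb'$. The same then holds for every member of $b$. Distinct $b,b'\in B_0$ are \emph{adjacent} if they have members in a common block, or $b\to b'$, or $b'\to b$. A \emph{clique} is a set of pairwise adjacent elements of $B_0$.

A \emph{lift} of a clique $K$ is a map $\ell$ from $K$ into a single bag such that $\ell(b)\sim_vb$ for all $b\in K$. We extend it by the identity on $\cC$. By Claim~\ref{clm:distinct}, members of adjacent classes are not $\sim_0$-equivalent. Hence every lift is injective.

\begin{clm}\label{clm:lift}
Every clique $K$ with $|K|\le v$ has a lift.
\end{clm}
\begin{proof}
Assume $K\ne\emptyset$. Each $b\in K$ determines a $\sim_v$-class of blocks. By Claim~\ref{clm:source}, we can choose $b$ whose class is a source among these. Let $t$ be the block of a member of $b$, and let $b'\in K\setminus\{b\}$.

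We cannot have $b'\to b$, by the choice of $b$. If $b\to b'$, then $t$ has a parent $u'\sim_vb'$. If $b$ and $b'$ have members in a common block $s$, then $s\sim_{v+1}t$, so $t$ contains a member of $b'$. Thus $K$ lifts into $\hat t$.
\end{proof}

Define $\fB$ on $B$ as follows. Constants are interpreted as in $\fA$. A fact $R(\bar b)$ holds iff the entries of $\bar b$ in $B_0$ form a clique with some lift $\ell$ such that $\fA\models R(\pi\ell(\bar b))$.

\begin{lem}\label{lem:truth}
Let $\psi$ be principal. Let $e\colon\fv(\psi)\to B$ be an assignment whose values in $B_0$ form a clique, and let $\ell$ be any lift of that clique. Then $\fB,e\models\psi$ iff $\ell\circ e\models\psi$.
\end{lem}
\begin{proof}
We use induction on the derivation. The equivalence is preserved by Boolean combinations, so we may assume it for every conjunct $\beta$ from rule~(iii) in a clause of $\psi$. Put $f=\ell\circ e$. This is a local assignment.

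Suppose first that $f\models\psi$, and take $q$, $t$, $F$ from Lemma~\ref{lem:unravel}(2). Define $\eta\colon\hat t\cup\cC\to B$ to be $\ell^{-1}$ on $P(t)\cup\cC$ and the quotient map on $t$. Then $u\sim_v\eta(u)$ for all $u\in\hat t$, so $\eta$ is injective by Claim~\ref{clm:distinct}.

The set $\eta(\hat t)$ is a clique. Indeed, $\eta(P(t))$ is the given clique, the elements of $t$ share a block, and $\eta(u)\to\eta(u')$ for $u\in t$ and $u'\in P(t)$. Moreover, $\eta^{-1}$ is a lift of this clique and restricts to a lift of every subset.

It follows that $\eta\circ F$ satisfies each conjunct of $q$ in $\fB$. For relational atoms this is the definition of $\fB$. For equalities it follows from the injectivity of $\pi$ on $\hat t\cup\cC$. For the conjuncts $\beta$ it is the induction hypothesis. Since $\eta\circ F$ extends $e$, we get $\fB,e\models\psi$.

Conversely, suppose that an extension $E$ of $e$ satisfies a clause $q$ of $\psi$ in $\fB$. For each conjunct $\theta$ of $q$ we find a local assignment $f_\theta\models\theta$, by composing $E|_{\fv(\theta)}$ with a suitable lift.
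\begin{itemize}
\item For a relational atom, the definition of $\fB$ provides the lift.
\item For an equality, there is at most one value in $B_0$, and any lift works.
\item For a conjunct $\beta$, two variables of $\beta$ with distinct values in $B_0$ occur together in an atom of the guard. That atom belongs to $q$, so it is true under $E$. It is therefore relational, and the two values are adjacent. Thus the values in $B_0$ form a clique of size at most $w$. Claim~\ref{clm:lift} gives a lift, and the induction hypothesis gives $f_\beta\models\beta$.
\end{itemize}
The assignments $f_\theta$ and $f$ all agree with $E$ up to $\sim_v$, so they are $v$-coherent. By Lemma~\ref{lem:glue}, $f\models\psi$.
\end{proof}

\subparagraph{Proof of Proposition~\ref{prop:upper}.}
Applied to $\phi$ and the empty assignment, Lemma~\ref{lem:truth} gives $\fB\models\phi$. It remains to bound $|B|$.

A bag has at most $v$ elements, so each formula of $\Phi$ has at most $2^v(w+c)^v$ local assignments into a given bag and $\cC$. Hence the number $L$ of pairs consisting of a label and a position satisfies
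\[
\log L\le p\,2^{2v+1}(w+c)^v+O(v\log w)\le p\,(w+c)^{O(v)}.
\]
If $N_i$ is the number of $\sim_i$-classes in $U$, then $N_0\le L$ and $N_{i+1}\le L\,N_i^{\,w}$. Therefore
\[
|B|\le c+L^{w^{v+2}}\le2^{p\cdot(w+c)^{O(v)}}.\tag*{\qed}
\]

\section{Tightness Analysis}\label{sec:tight}

\begin{prop}\label{prop:lower}
For all $m,d\ge2$ there are satisfiable $\GNFO$-sentences of length $O(m+d)$, all of whose models have size at least $2^{m^d}$, of each of the following kinds:
\begin{enumerate}
\item[(I)] width $2$ and $m$ constants;
\item[(II)] width $m+1$ and no constants;
\item[(III)] if $m=2$, width $2$ and no constants.
\end{enumerate}
\end{prop}

To deduce Theorem~\ref{thm:main}(2), take $d=\lfloor\varepsilon n\rfloor$ for a small constant $\varepsilon>0$, and
\[
m=\max\{2,\ \min\{d,\ \max\{w-1,c\}\}\}.
\]
One of the three kinds is then available, the length is at most $n$, and $\log m=\Omega(\log(w+c))$.

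\subparagraph{Proof of Proposition~\ref{prop:lower}.}
Call the elements of $\Z_m$ \emph{digits}, and call a function $T\colon\Z_m^d\to\{0,1\}$ a \emph{table}. Define three permutations $o_1,o_2,o_3$ of the set of tables. The first two are given by
\[
(o_1T)(a_2,\dots,a_d,a_1)=T(\bar a),\qquad (o_2T)(a_1+1,a_2,\dots,a_d)=T(\bar a),
\]
and $o_3$ flips the value at $(0,\dots,0)$.

The two underlying permutations of $\Z_m^d$ generate a transitive group, so conjugates of $o_3$ flip any single value. Hence a nonempty set of tables closed under $o_1,o_2,o_3$ contains all $2^{m^d}$ tables. Our sentence attaches a table to each of certain elements, called nodes, and enforces this closure.

\emph{Nodes.} Let $\bar z=(z_a)_{a\in\Z_m}$ and
\[
\mathrm{dig}(\bar z)=\pr{Zero}(z_0)\wedge\bigwedge_{a\ne0}\neg\pr{Zero}(z_a)\wedge\bigwedge_a\pr{Succ}(z_a,z_{a+1}).
\]
In case~(I), the $z_a$ are constants. We take $\mathrm{dig}(\bar z)\wedge\exists y\,\pr{Node}(y)$ together with
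\begin{align*}
\forall y\,\Big(\pr{Node}(y)\to{}&\bigwedge_a\exists y'\,\big(\pr{Ch}(y,y')\wedge\pr{Has}(y',z_a)\wedge\pr{Node}(y')\big)\\
&\wedge\bigwedge_{j=1}^3\exists y'\,\big(\pr{Op}_j(y,y')\wedge\pr{Node}(y')\big)\Big).
\end{align*}
In case~(II), the $z_a$ are variables. We take $\exists\bar z,y\,(\pr{Node}(\bar z,y)\wedge\mathrm{dig}(\bar z))$ together with
\begin{align*}
\forall\bar z,y\,\Big(\pr{Node}(\bar z,y)\to{}&\pr{Node}(z_1,\dots,z_{m-1},z_0,y)\\
&\wedge\exists y'\,\big(\pr{Ch}(y,y')\wedge\pr{Has}(y',z_0)\wedge\pr{Node}(\bar z,y')\big)\\
&\wedge\bigwedge_{j=1}^3\exists y'\,\big(\pr{Op}_j(y,y')\wedge\pr{Node}(\bar z,y')\big)\Big).
\end{align*}
Here we fix a witness $\bar z$ of the first sentence, and the nodes are the elements $y$ with $\pr{Node}(\bar z,y)$. This set is unchanged by rotating $\bar z$.

In both cases, every node has an $\pr{Op}_j$-successor node for each $j$. For each digit $a$, it also has a $\pr{Ch}$-child node $y'$ with $\pr{Has}(y',z_a)$. Digits are compared by the tests
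\begin{align*}
\mathrm{eq}(y,y')&=\exists z\,(\pr{Has}(y,z)\wedge\pr{Has}(y',z)),\\
\mathrm{next}(y,y')&=\exists z,z'\,(\pr{Has}(y,z)\wedge\pr{Succ}(z,z')\wedge\pr{Has}(y',z')),\\
\mathrm{zero}(y)&=\exists z\,(\pr{Has}(y,z)\wedge\pr{Zero}(z)),\\
\mathrm{nonzero}(y)&=\exists z\,(\pr{Has}(y,z)\wedge\neg\pr{Zero}(z)).
\end{align*}
In case~(III), we take the sentences of case~(I), omit $\mathrm{dig}$, and replace $\pr{Has}(y',z_0)$ and $\pr{Has}(y',z_1)$ by $\pr{Zero}(y')$ and $\neg\pr{Zero}(y')$. The four tests become the evident positive combinations of the literals $\pr{Zero}(\cdot)$ and $\neg\pr{Zero}(\cdot)$.

\emph{Tables.} Let $\mathrm{same}$ and $\mathrm{diff}$ say that $y_d$ and $y'_d$ agree, respectively disagree, on a unary symbol $\pr{Bit}$. They too are positive combinations of unary literals. The last conjunct of our sentence is
\begin{equation}\label{eq:forbid}
\neg\exists y_0,\dots,y_d,y_0',\dots,y_d'\,\Big(\bigwedge_{i=1}^d\big(\pr{Ch}(y_{i-1},y_i)\wedge\pr{Ch}(y'_{i-1},y'_i)\big)\wedge\bigvee_{j=1}^3\big(\pr{Op}_j(y_0,y_0')\wedge\chi_j\big)\Big),
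\end{equation}
where
\begin{align*}
\chi_1&=\bigwedge_{i=1}^{d-1}\mathrm{eq}(y_{i+1},y_i')\wedge\mathrm{eq}(y_1,y_d')\wedge\mathrm{diff},\\
\chi_2&=\mathrm{next}(y_1,y_1')\wedge\bigwedge_{i=2}^{d}\mathrm{eq}(y_i,y_i')\wedge\mathrm{diff},\\
\chi_3&=\bigwedge_{i=1}^{d}\mathrm{eq}(y_i,y_i')\wedge\Big(\Big(\mathrm{same}\wedge\bigwedge_{i=1}^d\mathrm{zero}(y_i)\Big)\vee\Big(\mathrm{diff}\wedge\bigvee_{i=1}^d\mathrm{nonzero}(y_i)\Big)\Big).
\end{align*}
The whole sentence has length $O(m+d)$ and the required width.

\emph{All models are large.} In a model, choose for each node $y$ and digit $a$ one child $y\cdot a$ as above. Each test holds of chosen children whenever their digits stand in the intended relation. Let $T_y(\bar a)$ be the value of $\pr{Bit}$ at $y\cdot a_1\cdots a_d$. By~\eqref{eq:forbid}, $T_{y'}=o_jT_y$ whenever $y,y'$ are nodes with $\pr{Op}_j(y,y')$. So every table is $T_y$ for some node $y$, and there are at least $2^{m^d}$ nodes.

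\emph{A model exists.} Take as nodes all finite words over $\Z_m\cup\{1',2',3'\}$. In cases~(I) and~(II), add $m$ distinct elements $z_a$, with exactly the facts that $\mathrm{dig}$ requires. In case~(II), let $\pr{Node}$ hold of each rotation of $\bar z$ followed by a word.

For each word $y$ and digit $a$, put $\pr{Ch}(y,ya)$ and $\pr{Has}(ya,z_a)$; in case~(III), replace the latter by making $\pr{Zero}(ya)$ true iff $a=0$. Put also $\pr{Op}_j(y,yj')$. The tests are now exact on words that end in a digit.

Define $\pr{Bit}$ by induction on length. At a word $yj'\bar a$ with $\bar a\in\Z_m^d$, its value is $(o_jT_y)(\bar a)$, which depends only on shorter words. Elsewhere it is false. Then~\eqref{eq:forbid} holds.\qed

\section{Precise Bounds for the Guarded Fragment}\label{sec:gf}

A $\GF$-sentence is in \emph{normal form} if it is a conjunction of \emph{existential}, \emph{universal}, and \emph{Skolem} conjuncts. These have the respective shapes
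\[
\exists\bar x\,(\alpha\wedge\psi),\qquad\forall\bar x\,(\alpha\to\psi),\qquad\forall\bar x\,\big(\alpha\to\exists\bar y\,(\alpha'\wedge\psi)\big).
\]
Here $\psi$ is quantifier-free, $\alpha$ is an atom whose variables are $\bar x$, and $\alpha'$ is an atom containing $\bar y$ and the variables of $\psi$. We use the standard reduction in the following form.

\begin{lem}[{\cite[Lemma~3.2 and its proof]{Fiuk26}}]\label{lem:nf}
For every satisfiable $\GF$-sentence $\phi$ there is a satisfiable normal-form sentence over $\nf$ that implies $\phi$ and has one Skolem conjunct for each symbol added in $\nf$.
\end{lem}

\subparagraph{Requests and Answers.}
We recall the usual criterion for being a model~\cite{Gra99,Fiuk26}. Fix a normal-form sentence $\phi$ over $\sigma$, of maximal arity $k\ge2$, and a model $\fA$. We may assume that $\fA$ interprets the $c$ constants by distinct elements, since identifying constants does not increase $|T_j|$ or $D_\sigma$. We add the conjunct $\exists x\,(x=x)$, so that the structures built below are nonempty. These structures will agree with $\fA$ on the named elements and the facts among them. Call a type \emph{admissible} if it is realised in $\fA$.

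A \emph{request} in a structure is a Skolem conjunct together with an assignment $f$ that satisfies $\alpha$ and whose unnamed values have an admissible type. Its \emph{base} $\bar a$ lists the distinct unnamed values that $f$ gives to variables of $\alpha'$.

Copy $f$ into $\fA$ and choose a witness there. This yields an admissible type, in at most $k$ variables, that extends the type of $\bar a$. Any realisation $\bar a\bar b$ of this type supplies a witness for $f$. We call it the \emph{answer} to the request. We can and do choose the answer as a function of three data: the conjunct, the type of $\bar a$, and the way $f$ maps variables of $\alpha'$ to positions of $\bar a$ and to constants. An existential conjunct counts as a request with empty base.

A structure is a model of $\phi$ if it has the following two properties.
\begin{enumerate}
\item[(A)] Every unnamed element has an admissible type, and so does the list of distinct unnamed arguments of every fact.
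\item[(B)] The answer to every request is realised over its base.
\end{enumerate}
Indeed, (A) gives the universal conjuncts and makes every assignment satisfying the guard $\alpha$ of a Skolem conjunct a request. Then (B) gives the remaining conjuncts.

\subsection{Normal-Form Sentences}\label{sec:exact}

We prove Theorem~\ref{thm:exact}. Write $D=D_\sigma$ and $m=2^{2^{k-2}}\ge k$. We call the elements of $\Z_m$ \emph{colours}, and order them as $0<\dots<m-1$.

A single element cannot serve two different one-element extensions of a $(k-1)$-tuple. To get close to $D$ elements, almost every element must therefore serve one. The next claim divides this work evenly between the colours.

\begin{clm}\label{clm:lists}
For the $k$-sets $I$ of colours there are sets $\Lambda_I\subseteq V_k$, each invariant under permuting $x_1,\dots,x_k$, such that
\[
|\Lambda_I|\le(m+k^3)\Big(\frac{|V_k|}{m^2}+k!\Big)
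\qquad\text{and}\qquad
\bigcup_{i\notin K}\Lambda_{K\cup\{i\}}=V_k
\]
for every $(k-1)$-set $K$ of colours.
\end{clm}
\begin{proof}
Distribute the orbits of $V_k$ among $m^2$ parts $V_{a,b}$, for $a,b\in\Z_m$, always adding the next orbit to a smallest part. Each part gets at most $|V_k|/m^2+k!$ elements.

Write $\Sigma I$ for the sum of $I$ in $\Z_m$. Let $\Lambda_I$ be the union of the parts $V_{a,b}$ such that either $a=\Sigma I$, or both $b\in I$ and $a=\Sigma I-i+i'$ for some $i,i'\in I$. There are at most $m+k^3$ such parts.

Given $K$ and $(a,b)$, put $i'=a-\Sigma K$. If $i'\notin K$, then $V_{a,b}\subseteq\Lambda_{K\cup\{i'\}}$. Otherwise choose $i\notin K$ with $b\in K\cup\{i\}$. Then $V_{a,b}\subseteq\Lambda_{K\cup\{i\}}$.
\end{proof}

Let $L=\max_I|\Lambda_I|$, and fix maps $\lambda_I\colon\Z_L\to V_k$ whose images contain $\Lambda_I$.

Each $|V_j|$ is a power of two, so we may regard $V_j$ as a finite field. For $2\le j<k$, by~\eqref{eq:V} we can choose distinct $z_{j,i}\in V_j$ for the colours $i$. Put
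\[
\mathbf z_{j,i}=(1,z_{j,i},\dots,z_{j,i}^{k-2})\in V_j^{k-1}.
\]
For fixed $j$, any $k-1$ of these vectors form a basis, by the Vandermonde determinant.

\subparagraph{An Auxiliary Structure.}
The unnamed elements of the structure $\fS$ are the tuples $b=(i^b,\xi_1^b,\dots,\xi_k^b)$, where
\begin{itemize}
\item $i^b$ is a colour;
\item for $j<k$, $\xi_j^b$ is an alternating $(j-1)$-linear form on $V_j^{k-1}$ (so $\xi_1^b$ is just an element of $V_1$);
\item $\xi_k^b\in\Z_L$.
\end{itemize}
There are $|V_j|^{\binom{k-1}{j-1}}$ choices of $\xi_j^b$ for $j<k$. By~\eqref{eq:types}, the number of unnamed elements is
\begin{equation}\label{eq:count}
\frac{mLD}{|V_k|}\le\Big(1+\frac{k^3}{m}\Big)\Big(1+\frac{k!\,m^2}{|V_k|}\Big)D=\Big(1+O\Big(\frac{k^3}{m}\Big)\Big)D .
\end{equation}
For the last step, note that $k^3/m$ is bounded, and that $k!\,m^3\le2^{k!}\le|V_k|$ for $k\ge4$. The cases $k=2,3$ are absorbed in the constant. Also $D\ge|V_1||V_k|\ge cm$, so adding the named elements preserves the estimate~\eqref{eq:count}.

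A \emph{face} is a set of at most $k$ unnamed elements with distinct colours. Let $S$ be a face of size $j\ge1$ with colour set $I$, listed by increasing colour. We define the boundary of its type to be
\[
\sum_{b\in S}\xi_j^b\big((\mathbf z_{j,i})_{i\in I\setminus\{i^b\}}\big)\quad\text{if }j<k,
\qquad
\lambda_I\Big(\sum_{b\in S}\xi_k^b\Big)\quad\text{if }j=k.
\]
The arguments of the forms are taken in increasing order of $i$. Boundaries of different faces concern different atoms, so these definitions do not conflict. There are no other facts with unnamed arguments.

\begin{clm}\label{clm:extend}
Let $S$ be a face of size $j<k$, and let $\tau$ be a $(j+1)$-type extending its type. Then there is $b\notin S$ such that $S\cup\{b\}$ is a face realising $\tau$.
\end{clm}
\begin{proof}
We must prescribe the atoms that contain the new element $b$. By enlarging $S$ and prescribing the additional atoms arbitrarily, we may assume $|S|=k-1$. Let $K$ be the colour set of $S$.

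The required boundary on $S\cup\{b\}$ depends on where $i^b$ falls among the colours in $K$, but its orbit in $V_k$ does not. By Claim~\ref{clm:lists}, choose $i^b\notin K$ such that $\Lambda_{K\cup\{i^b\}}$ contains this orbit. Now the required boundary on each $S'\cup\{b\}$, for $S'\subseteq S$, is a definite element of $V_{|S'|+1}$.

For $S'=S$ we obtain it by the choice of $\xi_k^b$, and for $S'=\emptyset$ by the choice of $\xi_1^b$. For $2\le j<k$, the sets $S'$ of size $j-1$ prescribe the values of $\xi_j^b$ on the increasing $(j-1)$-tuples from the basis $(\mathbf z_{j,i})_{i\in K}$. An alternating form can take arbitrary values on these tuples.
\end{proof}

\subparagraph{Upper Bound.}
Call a face \emph{good} if its type in $\fS$ is admissible. Subsets of good faces are good. Let $\fB$ consist of the named elements and the good singletons. Keep exactly those facts of $\fS$ whose unnamed arguments form a good face.

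A good face has the same type in $\fB$ as in $\fS$, which gives~(A). The base of a request is a good face. By Claim~\ref{clm:extend}, we can extend it one element at a time to a face realising the answer. That face is good, which gives~(B). So $\fB\models\phi$, and~\eqref{eq:count} bounds its size.

\subparagraph{Lower Bound.}
Let $R\in\sigma$ be $k$-ary, let $\bar x=(x_1,\dots,x_{k-1})$, and let $\alpha=R(\bar x,x_{k-1})$. Let $\delta(\bar x)$ say that the entries of $\bar x$ are distinct and differ from all constants.

There are $D$ truth assignments $\rho$ to the atoms over $x_1,\dots,x_k$ that contain $x_k$. All but $D/|V_k|$ of them make some atom $\alpha_\rho$ with all $k$ variables true. With $\rho$ ranging over these, and read as a conjunction of literals, consider
\[
\exists\bar x\,(\alpha\wedge\delta)\;\wedge\;\bigwedge_\rho\forall\bar x\,\big(\alpha\to\exists x_k\,(\alpha_\rho\wedge(\delta\to\rho))\big).
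\]
This sentence is in normal form. To build a model, start with distinct constants and one tuple satisfying $\alpha\wedge\delta$. Then repeatedly meet each requirement with a fresh element, adding only facts that contain it.

In any model, the witnesses for different $\rho$ over a tuple satisfying $\alpha\wedge\delta$ are distinct. So there are at least $(1-1/|V_k|)D\ge(1-2^{-k!})D$ elements. This proves Theorem~\ref{thm:exact}.\qed

\subsection{Arbitrary Sentences}\label{sec:half}

The last sentence needs very many Skolem conjuncts. When there are few, an element can record the type of the base it was created for, instead of its own relations to that base.

\begin{prop}\label{prop:few}
If $\phi$ has at most $\log|T_k|$ Skolem conjuncts, then it has a model of size
\[
O\big((|T_{k-1}|+|T_k|^{1/k})\cdot(\log|T_k|)^5\big).
\]
\end{prop}

Theorem~\ref{thm:half} follows. By Lemma~\ref{lem:nf} and~\eqref{eq:types}, the hypothesis holds over $\nf$. If $|T_{k-1}|\le|T_k|^{1/2}$, we apply the proposition. Otherwise $D_{\nf}<|T_k|^{1/2}$, and we apply Theorem~\ref{thm:exact}.

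\begin{proof}[Proof of Proposition~\ref{prop:few}]
Let $r$ be the number of Skolem conjuncts. We build a structure $\fU$ whose unnamed elements form a block system. Start with one \emph{root} block for each existential conjunct. It has no parents and realises the answer to that conjunct.

Then repeatedly consider each Skolem request whose unnamed values lie in a bag and whose answer has variables beyond its base. Add a block $t$ whose parents are the base. Add facts, each containing an element of $t$, so that $\hat t$ realises the answer.

All bags have admissible types and at most $k$ elements, and $\fU$ satisfies~(A) and~(B). A non-root block has at most $k-1$ parents. By the choice of answers, the non-root bags realise at most $r\cdot k|T_{k-1}|\cdot(k+c)^k$ types.

Order the unnamed elements by their blocks, and within a block by position. The \emph{predecessors} of $u\in t$ are the elements before $u$ in $\hat t$. By Lemma~\ref{lem:bag}, a nonempty subset of a bag consists of its last element and some predecessors of that element.

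Give each $u$ a colour $\kappa(u)\in[k]$ different from those of its predecessors. Then the colours in each bag are distinct. Next choose, in order, vectors $o(u)\in\Z_2^k$ such that for every predecessor $u'$ of $u$,
\[
o(u)_{\kappa(u')}+o(u')_{\kappa(u)}=1\quad\text{iff}\quad\kappa(u)<\kappa(u').
\]
This is possible because different predecessors constrain different coordinates of $o(u)$. For two elements of a bag, $\kappa$ and $o$ now determine which comes later.

For $u\in t$, let $h(u)$ consist of $\kappa(u)$, $o(u)$, a flag saying whether $t$ is a root, and the following record.
\begin{itemize}
\item If $t$ is not a root, the record is the type of $\hat t$ and the list of its colours.
\item If $t$ is a root, the record is the set of facts over $t$ and the constants whose first unnamed argument is $u$. In it, the elements of $t$ are replaced by their colours.
\end{itemize}
For a list $\bar u$ of distinct elements of a bag, $h(\bar u)$ determines the type of $\bar u$. Indeed, it identifies the last element $u$. If $u$ is not in a root, then $\bar u$ lies in the bag recorded by $u$, and the colours locate its entries there. If $u$ is in a root, then all of $\bar u$ lies in that root, and each fact is recorded by its first unnamed argument.

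Extend $h$ by the identity on named elements, and let $\fB$ be the image of $\fU$ under $h$. The map $h$ is injective on bags, and the unnamed arguments of each fact of $\fU$ lie in a bag. By the previous paragraph, $h$ therefore preserves the type of every subset of a bag. Every element and every fact of $\fB$ comes from $\fU$, so $\fB$ inherits~(A) and~(B).

By symmetry, at most a $1/k$ fraction of the atoms over $x_1,\dots,x_k$ have a given first variable. So there are at most $|T_k|^{1/k}$ root records of each colour, and
\[
|B|\le c+k2^k\Big(|T_k|^{1/k}+k^k\cdot rk(k+c)^k|T_{k-1}|\Big).
\]
Each of $r$, $k$, $k^k$, $(k+c)^k$, and $k2^{k-1}$ is at most $\log|T_k|$. The bound follows.
\end{proof}

\begin{rem}\label{rem:quarter}
The exponent in Theorem~\ref{thm:half} cannot be below $1/4$. Take $r$ symbols of arity $a=\lfloor k\ln2\rfloor$, and let $|\bar x|=k-2$. These symbols form $N=r((k-1)^a-(k-2)^a)$ atoms over $\bar x,y$ that contain $y$. Read these atoms as the binary digits of a number $\mathrm{val}(\bar x,y)$. Consider the conjunction of $\exists\bar x,y\,G(\bar x,y)$ and
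\[
\forall\bar x,y\,\Big(G(\bar x,y)\to\exists y'\,\big(H(\bar x,y,y')\wedge G(\bar x,y')\wedge\mathrm{val}(\bar x,y')\equiv\mathrm{val}(\bar x,y)+1\ (\mathrm{mod}\ 2^N)\big)\Big),
\]
where the congruence is written as a quantifier-free formula.

This sentence has a model consisting of one tuple $\bar x$ and $2^N$ further elements, and every model has at least $2^N$ elements. Its expanded signature has just one additional symbol, so $rk^a\le\log|T_k|\le rk^a+3k^k$. Letting $r\to\infty$ and then $k\to\infty$, we get $N/\log|T_k|\to\frac12-\frac14=\frac14$.
\end{rem}

\section{Conclusions}\label{sec:conclusions}

We have determined the worst-case size of minimal models for $\GNFO$ and $\CGNFO$, up to a constant factor in the second exponent, for every width at least two and every number of constants. For normal-form guarded sentences over a given signature, we have determined it up to a factor that tends to one with the arity.

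Two questions remain. The first is the optimal exponent in Theorem~\ref{thm:half}, which lies between $1/4$ and $1/2$. The second is whether the bound of Theorem~\ref{thm:exact} carries over to the equality-free Triguarded Fragment. Our construction leaves elements of equal colour unrelated, so it does not handle unguarded quantification over pairs.

\end{document}
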